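# The minimum energy of the many-user Rayleigh-fading MAC without channel state information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowshik and Polyanskiy asked how much energy is needed when linearly many users send finite payloads over a quasi-static Rayleigh-fading channel with unknown gains. The known bounds for arbitrary codes differ by a factor exponential in the payload. We determine the minimum energy at large payload up to a factor $1+o(1)$ when the per-user error tends slowly to zero, and up to a constant factor when it is fixed. Codebooks with i.i.d. entries turn out to be exponentially suboptimal, which answers their open question. We also find the exact maximal user density for every finite payload, and the density at which interference cancellation stops being perfect on the exponential scale.

## 1. Introduction

$K$ users send independent messages $W_i$, uniform on $[M]$, over the channel
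$$Y=\sum_{i=1}^K h_i\,\mathbf x_i(W_i)+Z\in\mathbb C^n,\qquad \|\mathbf x_i(w)\|^2\le E .$$
The gains $h_i$ and the coordinates of $Z$ are independent $\mathcal{CN}(0,1)$ variables. Neither the users nor the receiver know the gains. The per-user error is $\frac1K\sum_i\mathbb P(\hat W_i\ne W_i)$. We may assume that codes are deterministic, by fixing the best value of any randomness.

Let $E^*(\mu,M,\epsilon)$ be the limit superior, as $n\to\infty$ with $K=\lfloor\mu n\rfloor$, of the least energy that allows per-user error at most $\epsilon$. The energy per bit is $E^*/\log_2M$. All our results also hold for the limit inferior. Throughout, $k=\ln M$ is the payload **in nats**, and $\gamma$ is Euler's constant.

### Previous results

The many-user regime with per-user error is due to Polyanskiy [1], and the fading model to Kowshik and Polyanskiy [2]. For $\mu<1$, $M\to\infty$ and $\epsilon\to0$ slowly, the best known bounds give
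$$M^{\mu-o(1)}\le E^*\le M^{\mu/(1-\mu)+o(1)}. \tag{1}$$
The lower bound is the general converse of [2], which charges nothing for the unknown gains. The upper bound comes from the projection decoder of [2]. Kowshik [3] improved it numerically, with the same exponent, using spatial coupling as in Hsieh, Rush and Venkataramanan [4].

For codebooks with i.i.d. entries, [2] proves a converse with exponent $\mu/(1-\mu)$, and asks whether other codebooks do better at high density. The later multi-user converses of [5, 6] that charge for the unknown gains also assume i.i.d. codebooks.

### New results

Put $\rho=\mu(1-\epsilon)$, $\lambda=\ln\frac1{1-\rho}$, and
$$E_0=\sqrt{ek}\;\big(e^{1+\gamma}\,kM\big)^{\lambda}\,\exp\operatorname{Li}_2\!\Big(\frac{-\rho}{1-\rho}\Big).$$
Here the dilogarithm equals $\int_0^\rho\frac{\ln(1-x/\rho)}{1-x}\,dx$.

**Theorem 1 (minimum energy).** Fix $\mu>0$. Let $M\to\infty$ and $\epsilon\to\epsilon_\infty\in[0,1)$, with $\mu(1-\epsilon_\infty)<1$ and $\ln(1/\epsilon)=o(\sqrt k)$. Then $cE_0\le E^*\le(1+o(1))E_0$ for a constant $c>0$. If $\epsilon_\infty=0$, then
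$$E^*=(1+o(1))\,E_0 .$$

Since $\mu<\ln\frac1{1-\mu}<\frac\mu{1-\mu}$, both sides of (1) improve exponentially, and i.i.d. codebooks are exponentially suboptimal.

**Theorem 2 (maximal density).** For every $M\ge2$ and $0<\epsilon<1-1/M$,
$$E^*<\infty\iff \mu\,(1-\epsilon-1/M)<1 .$$

**Theorem 3 (interference cancellation).** Fix $0<\mu<1$ and $\beta>0$, and let $\epsilon=M^{-\beta}$. Then
$$\lim_{M\to\infty}\frac{\ln E^*}{\ln M}=\beta+\ln^+\frac1{(1-\mu)(1+\beta)} .$$

A single user needs energy $M^{\beta+o(1)}$. So, on the exponential scale, the almost perfect interference cancellation observed in [2] holds exactly for $\mu\le\beta/(1+\beta)$.

Corollary 4 below is an explicit converse at finite $n$ and $M$. For 100-bit payloads, $\mu=0.2$ and $\epsilon=10^{-3}$, it raises the lower bound on energy per bit for arbitrary codes from about 47 dB to 58.2 dB. We do not determine $E^*$ at a fixed $M$, nor the sharp constant in Theorem 1 when $\epsilon_\infty>0$.

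### The idea

Lower the noise gradually, and let $t$ be the logarithm of the SNR. Each user who becomes decodable delivers $k$ nats, but from then on its unknown gain occupies one dimension. With $d$ dimensions occupied, information grows at rate at most $n-d$. The equation $k\dot d=n-d$ reaches $d=\rho n$ after time $\lambda k$.

For arbitrary codes we measure $d$ by ridge leverage scores [7], the quantities $\mathrm{SINR}/(1+\mathrm{SINR})$ of linear multiuser detection [8]. We also use the duality bound on output entropy [9] and the I-MMSE identity [10]. The matching codes use exponentially spread energies, as in superposition coding [11], with each user's energy chosen by its message.

## 2. Basic converse inequalities

Fix any code. Let $X$ have columns $\mathbf x_i=\mathbf x_i(W_i)$, and let $X_{-i}$ omit column $i$. Write $g_i=|h_i|^2$, let $g$ denote an independent $\mathrm{Exp}(1)$ variable, and let $\varphi(p)=-p\ln p$. For real $t$ define
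$$Y_t=e^{t/2}Xh+Z,\qquad \sigma_i(t)=\mathbf x_i^*(e^{-t}I+X_{-i}X_{-i}^*)^{-1}\mathbf x_i,$$
$$\tau_i(t)=\frac{\sigma_i}{1+\sigma_i}=\mathbf x_i^*(e^{-t}I+XX^*)^{-1}\mathbf x_i,$$
$$L(t)=\mathbb E\ln\det(I+e^tXX^*),\qquad d(t)=L'(t)=\sum_i\mathbb E\tau_i(t)<n .$$
Two facts follow from monotonicity of the matrix inverse.

* **(L1)** $\sigma_i(t)$ is nondecreasing and $e^{-t}\sigma_i(t)$ is nonincreasing.
* **(L2)** Deleting columns raises each remaining $\tau_j$ and lowers the sum of all the $\tau_j$. So deleting column $i$ raises the others by at most $\tau_i$ in total, and deleting $b$ columns lowers the sum by at most $b$.

With $\mathsf h$ denoting differential entropy, set
$$U(t)=\mathsf h(Y)-n\ln(\pi e)+nt-L(t).$$
Then $U'=n-d$, so $U$ is increasing and concave. Let $H_b$ be binary entropy. For per-user error at most $\epsilon\le1-1/M$, Fano's inequality and the Gaussian capacity bound give
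$$K\big((1-\epsilon)k-H_b(\epsilon)\big)\le I(W;Y)=U(0)\le n\ln(1+KE/n). \tag{2}$$

**Lemma 1.** There are random variables $q_i\in[0,1]$ with $\mathbb Eq_i\le1/M$ and
$$\mathbb P(\hat W_i\ne W_i)\ge\mathbb E[(1-\tau_i(0))(1-q_i)].$$

*Proof.* Given $W$, the output is $\mathcal{CN}(0,I+XX^*)$. Let $P_i=\mathcal{CN}(0,I+X_{-i}X_{-i}^*)$. The first covariance dominates the second, and the ratio of their determinants is $1+\sigma_i(0)$. So the output density is pointwise at least $1-\tau_i(0)$ times that of $P_i$. Take $q_i=P_i(\hat W_i=W_i)$. Its mean is at most $1/M$ because $P_i$ does not depend on $W_i$. ∎

**Lemma 2.** Let $V$ be uniform on $[M]$ and independent of $(S,R)$. Let $O$ be an observation, $Q_{O|S}$ any kernel, and $\mathcal D$ an event of probability $p$ determined by $(V,S,R)$. Then
$$p\,H(V\mid O,S,\mathcal D)\ge pk-\varphi(p)-\mathbb E\big[1_{\mathcal D}\,D(P_{O|V,S,R}\|Q_{O|S})\big].$$

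*Proof.* Let $P'=P(\cdot\mid\mathcal D)$. Then
$$D(P'_{VSRO}\|P_{VSR}Q_{O|S})=\ln(1/p)+\mathbb E'D(P_{O|V,S,R}\|Q_{O|S}).$$
Discarding $R$ lowers the left side. Under the reference law, $V$ is uniform and independent of $(S,O)$. So what remains is at least $k-H(V\mid O,S,\mathcal D)$. ∎

**Lemma 3.**

(a) $I(W;Y_t)\le k\sum_i\mathbb E\frac{2\sigma_i(t)}{k+2\sigma_i(t)}+K/e$.

(b) $U(t)\le I(W;Y_t)$ for $t\le0$.

(c) For $\theta>0$ and $t_\theta=\ln(\theta/E)+1+\theta$, we have $U(t_\theta)\le n\theta(1+1/E)$.

*Proof.* (a) We have $H(W|Y_t)\ge\sum_iH(W_i|Y_t,W_{-i})$. Apply Lemma 2 with $V=W_i$, $O=Y_t$, $S=W_{-i}$, $R=h_i$ and $\mathcal D=\{g_i\sigma_i\le k\}$. Let $Q$ be the law of $Y_t$ with user $i$ deleted. The divergence equals $g_i\sigma_i$, so
$$I(W;Y_t)\le\sum_i\mathbb E\min(k,g_i\sigma_i)+K/e.$$
Finally, $\mathbb E\min(1,ag)=a(1-e^{-1/a})\le 2a/(1+2a)$.

(b) In law, $Y_t$ is $e^{t/2}Y$ plus independent noise. Hence $\mathsf h(Y_t)\ge\mathsf h(Y)+nt$.

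(c) Let $\tilde X$ be an independent copy of $X$, and $Q=e^{-t}I+\tilde X\tilde X^*$. Then
$$\mathsf h(Y)\le\mathbb E[\ln\det(\pi Q)+Y^*Q^{-1}Y].$$
Dropping column $i$ of $\tilde X$ shows that $\mathbb E\,\mathbf x_i^*Q^{-1}\mathbf x_i\le\mathbb E\sigma_i\le(1+Ee^t)\mathbb E\tau_i$. Therefore
$$U(t)\le(1+Ee^t)d(t)-n+ne^t.$$
Take $Ee^t=\theta$ and use $U(t+1+\theta)\le U(t)+(1+\theta)(n-d(t))$. ∎

For $k\ge2$ and $t\le0$, parts (a) and (b) give $U\le kd+K/e$. Equivalently,
$$\big(nk+K/e-U(t)\big)e^{t/k}\ \text{ is nondecreasing on }(-\infty,0]. \tag{3}$$
This function is positive because $d<n$. Comparing its values at $t_\theta$ and $t$ gives the following.

**Corollary 4.** Let $k\ge2$ and $k'=k+K/(en)$. If $t\le0$ and $U(t)/n\ge R>\theta(1+1/E)$, then $R<k'$ and
$$\ln E\ge -t+\ln\theta+1+\theta+k\ln\frac{k'-\theta(1+1/E)}{k'-R}.$$

By (2), one may take $t=0$ and $R=\frac Kn((1-\epsilon)k-H_b(\epsilon))$. The numerical example in the introduction uses $\theta=8$.

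## 3. A refined information bound

Lemma 3(a) reveals all other messages to each user. It therefore ignores interference among users who are almost decodable, and loses a constant factor in energy. The next bound treats those users jointly. We write $o_\delta(1)$ for a quantity that tends to zero with $\delta$.

**Proposition 5.** Fix $0<\delta<1/10$. Put
$$\bar g=(1-\delta)g+\delta,\qquad T=\ln(\delta k),\qquad p(t)=\frac1K\sum_i\mathbb P(\bar g\sigma_i(t)\le1).$$
There is a function $\omega:[0,\infty)\to[0,1]$, depending only on $\delta$ and bounded away from zero on compact subsets of $(0,\infty)$, with the following properties. First,
$$\Omega:=\int_0^\infty\omega(\sigma)\frac{d\sigma}\sigma=2\ln\frac1\delta+\gamma-1+o_\delta(1).$$
Second, for $k\ge k_0(\delta)$, every code and every $t$,
$$I(W;Y_{t+T})\le kd(t)-k\sum_i\mathbb E\omega(\sigma_i(t))+(n-d(t))\Big(\ln\frac1\delta-1\Big)+K\varphi(p(t))+4\delta(n+K).$$

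*Proof.* Here $\sigma_i$ and $\tau_i$ are evaluated at $t$, and $C$ denotes constants depending only on $\delta$.

**Step 1: labels.** Write $h=m+\sqrt\delta\,h'$, with $m\sim\mathcal{CN}(0,(1-\delta)I)$ and $h'\sim\mathcal{CN}(0,I)$ independent. Put
$$z_i=(|m_i|^2+\delta)\sigma_i,\qquad G=\frac1{\delta^2(1+3\delta)}.$$
The *class* of user $i$ is low if $z_i\le1$, mid if $1<z_i\le G$, and high otherwise. Its *label* $\ell_i$ is obtained from its class using independent noise $N_i$: each of the two wrong values has probability $k^{-2}$.

Let $B$ be the set of users labelled mid, and $\mathcal G=(m,\ell,W_{B^c})$. Define
$$J(r)=k\,\mathbb E|B|-H(W_B\mid Y_{\ln r},\mathcal G),$$
$$J_i^\alpha(r)=\mathbb P(\ell_i=\alpha)\big[k-H(W_i\mid Y_{\ln r},W_{-i},m,\ell_{-i},\ell_i=\alpha)\big].$$
The function $J$ is nonnegative and nondecreasing. Conditioning on $(m,\ell)$ and applying the chain rule gives
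$$I(W;Y_{\ln r})\le k\sum_i\mathbb P(\ell_i=\text{high})+J(r)+\sum_iJ_i^{\rm low}(r),\qquad J(r)\le\sum_iJ_i^{\rm mid}(r). \tag{4}$$

**Step 2: one user.** Let $1_i^\alpha$ indicate that user $i$ has class $\alpha$. We claim that, if $\delta r\ge e^t$,
$$J_i^\alpha(r)\le\varphi(\mathbb E1_i^\alpha)+\mathbb E\big[1_i^\alpha\,(re^{-t}z_i+C\tau_i\ln k)\big]+C/k. \tag{5}$$

Apply Lemma 2 with $V=W_i$, $S=(W_{-i},m)$, $R=(h_i,N_i)$ and $O=(Y_{\ln r},\ell_{-i})$. Let $\mathcal D$ be the event that both the class and the label of $i$ equal $\alpha$. Let $Q$ be the law of $O$ when $\mathbf x_i$ is replaced by $0$ and the other classes are recomputed.

The two parts of $O$ are conditionally independent. The divergence of the first part is
$$g_i\,r\,\mathbf x_i^*(I+\delta rX_{-i}X_{-i}^*)^{-1}\mathbf x_i\le re^{-t}g_i\sigma_i.$$
Given $(W,m,N_i)$, the right side has mean $re^{-t}z_i$.

The divergence of the second part is at most $2\ln k$ times the number of users whose class changes. For $a\in\{1,G\}$, the map $\tau\mapsto\mathbb P(\bar g>a(1-\tau)/\tau)$ is Lipschitz on $[0,1]$. By (L2), the number of changes therefore has mean at most $C\tau_i$ over $m_{-i}$.

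Replacing the event $\{\ell_i=\alpha\}$ by its subset $\mathcal D$ costs at most $C/k$. This proves (5).

**Step 3: the mid users jointly.** Let $s=\delta^2ke^t$, so that $s/\delta=e^{t+T}$. Assume $\delta^4k\ge1$. We claim that
$$J(s/\delta)\le\frac{1+3\delta}\delta J(\delta s)+(n-d(t))\Big(\ln\frac1\delta-1\Big)+\delta n+\delta^{-2}\,\mathbb E|B|. \tag{6}$$

Given $(\mathcal G,W)$, the signal $Xh$ is Gaussian with covariance $\delta XX^*\succeq\Sigma:=\delta X_{B^c}X_{B^c}^*$. Put $\bar d(r)=d(\ln(\delta r))$ and $\Phi(r)=I(Xh;Y_{\ln r}\mid\mathcal G)$. The chain rule and (L2) give
$$\Phi'(r)=J'(r)+\frac{\bar d(r)}r,\qquad \bar d(r)-\mathbb E|B|\le\mathbb E\operatorname{tr}\big[r\Sigma(I+r\Sigma)^{-1}\big]\le\bar d(r). \tag{7}$$

By the mean value theorem, fix $r\in(\delta^2s,\delta s)$ with $sJ'(r)\le J(\delta s)/(\delta-\delta^2)$. Let
$$\mathsf V=\mathbb E[\operatorname{Cov}(Xh\mid Y_{\ln r},\mathcal G)\mid\mathcal G].$$
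Revealing $W$ shows that $\mathsf V\succeq\mathsf V_0:=\Sigma(I+r\Sigma)^{-1}$. The I-MMSE identity [10] states that $\Phi'(r)=\mathbb E\operatorname{tr}\mathsf V$. So (7) gives
$$\mathbb E\operatorname{tr}(\mathsf V-\mathsf V_0)\le J'(r)+\mathbb E|B|/r.$$

An observation at SNR $s/\delta$ is equivalent to two observations with independent noises, at SNRs $r$ and $s/\delta-r$. The Gaussian maximum-entropy bound for the second one gives
$$\Phi(s/\delta)-\Phi(r)\le\mathbb E\ln\det P,\qquad P=I+(s/\delta-r)\mathsf V.$$
Use $\ln\det P\le\ln\det Q+\operatorname{tr}(Q^{-1}P)-n$ with $Q=\delta^{-1}(I+s\Sigma)(I+r\Sigma)^{-1}\succeq I/\delta$. By (7) and direct substitution,
$$\mathbb E\ln\det Q\le n\ln\frac1\delta+\int_r^s\bar d(u)\frac{du}u,$$
$$\operatorname{tr}(Q^{-1}P)\le\operatorname{tr}\big[(\delta I+s\Sigma)(I+s\Sigma)^{-1}\big]+s\operatorname{tr}(\mathsf V-\mathsf V_0).$$
Subtract $\int_r^{s/\delta}\bar d(u)\,du/u$ and use that $\bar d$ is nondecreasing. This yields
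$$J(s/\delta)-J(r)\le(n-\bar d(s))\Big(\ln\frac1\delta-1\Big)+\delta n+sJ'(r)+\frac sr\,\mathbb E|B|.$$
Now (6) follows from $\bar d(s)\ge d(t)$, $J(r)\le J(\delta s)$ and $1+1/(\delta-\delta^2)\le(1+3\delta)/\delta$.

**Step 4: collecting terms.** Use (4) at $r=s/\delta$. Bound the low terms by (5), and $J(s/\delta)$ by (6). Then bound $J(\delta s)$ by (4) and (5).

Low and mid users have $\sigma_i\le G/\delta$. Markov's inequality gives $\mathbb E1_i^{\rm mid}\le2\,\mathbb E[\tau_i1\{\sigma_i\le G/\delta\}]$. Also $\varphi(p)\le p\ln k+1/k$, and $\varphi$ is concave. We obtain
$$\begin{aligned}I(W;Y_{t+T})\le{}&k\sum_i\mathbb Ef_1(\sigma_i)+(n-d(t))\Big(\ln\frac1\delta-1\Big)+K\varphi(p(t))+\delta n\\&+C\ln k\sum_i\mathbb E[\tau_i1\{\sigma_i\le G/\delta\}]+CK/k.\end{aligned} \tag{8}$$
Here $f_1(\sigma)=\mathbb E\chi(\bar g\sigma)$, where $\chi(z)=\delta z$ for $z\le1$ and $\chi(z)=\min(1,z/G)$ for $z>1$. In particular $f_1(\sigma)\le\min(1,\delta\sigma)$.

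Lemma 3(a) and (L1) also give
$$I(W;Y_{t+T})\le k\sum_i\mathbb Ef_2(\sigma_i)+K/e,\qquad f_2(\sigma)=\frac{2\delta\sigma}{1+2\delta\sigma}. \tag{9}$$

Let $f=(1-6\delta)f_1+6\delta f_2$ and $\tau=\sigma/(1+\sigma)$. For $\sigma\le1/(4\delta)$ we have $f\le2\delta\sigma\le(2\delta+\frac12)\tau$. For larger $\sigma$ we have $f\le1-1/\sigma<\tau$. So for a sufficiently small constant $\delta'>0$ with $\delta'\ln(1+G/\delta)\le\delta$, the function
$$\omega=\tau-f-\delta'\tau\,1\{\sigma\le G/\delta\}$$
has the required positivity. Adding (8) and (9) with weights $1-6\delta$ and $6\delta$ proves the stated inequality for large $k$.

To evaluate $\Omega$, use
$$\int_0^\infty\big(\tau-\min(1,a\sigma)\big)\frac{d\sigma}\sigma=-\ln a-1.$$
This gives $\int(\tau-f_1)\,d\sigma/\sigma=\ln G-\mathbb E\ln\bar g-1+O(\delta)$. Also $\int(\tau-f_2)\,d\sigma/\sigma=\ln\frac1{2\delta}$. Since $\mathbb E\ln\bar g\to\mathbb E\ln g=-\gamma$, the formula for $\Omega$ follows. ∎

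## 4. The converse in Theorem 1

Take any sequence of codes with $M\to\infty$, $n\ge k^2$, $K=\lfloor\mu n\rfloor$ and error at most $\epsilon$. By (2), $E$ is exponentially large in $k$, and Corollary 4 gives $\ln E\ge\lambda k-O(1)$. We may assume $E\le E_0$. Put
$$t_*=t_{\sqrt k}=\tfrac12\ln k+1+\sqrt k-\ln E=-\lambda k+O(\sqrt k),$$
and $y=nk-U$. Lemma 3(c) and (2) give
$$y(t_*)\ge n(k-\sqrt k-o(1)),\qquad y(0)\le n\big(k(1-\rho)+\mu H_b(\epsilon)+o(1)\big). \tag{10}$$

Fix $\delta$. Let $\kappa=k+\ln k+2\ln\delta+1$ and $\mathcal S(t)=\sum_i\mathbb E\omega(\sigma_i(t))$. By concavity, $U(t+T)\ge U(t)+T(n-d(t+T))$. So Lemma 3(b) and Proposition 5 give, for $t\le-T$,
$$y+\kappa y'\ge k\mathcal S(t)-K\varphi(p(t))-4\delta(n+K)-T\big(d(t+T)-d(t)\big).$$
The last term has total integral at most $nT^2$. On $[-T,0]$, (3) gives $y+\kappa y'\ge-O(n\ln k)$.

Multiply by $e^{t/\kappa}/(n\kappa)$, integrate over $[t_*,0]$, and use (10):
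$$k(1-\rho)+\mu H_b(\epsilon)\ge(k-\sqrt k)e^{t_*/\kappa}+\mathcal I-O(\delta)-o(1),$$
where
$$\mathcal I=\frac1{n\kappa}\int_{t_*}^{-T}\big(k\mathcal S(t)-K\varphi(p(t))\big)e^{t/\kappa}dt\ \ge-\mu/e.$$
Solve for $t_*$, using $\ln(1-a)\le-a$ and $\kappa\ln(1-k^{-1/2})=-\sqrt k-\frac12+o(1)$. The result is
$$\ln E\ge\kappa\lambda+\tfrac12\ln(ek)+\frac\kappa k\cdot\frac{\mathcal I-\mu H_b(\epsilon)}{1-\rho}-O(\delta)-o(1). \tag{11}$$
This proves $E\ge cE_0$.

Now let $\epsilon\to0$, and put $\lambda_\infty=-\ln(1-\mu)$. It remains to evaluate $\mathcal I$.

By (3) and (10), $y(kv)/(nk)\to(1-\mu)e^{-v}$ for $v\in(-\lambda_\infty,0)$. Since $y$ is convex, the derivatives converge too:
$$d(kv)/n\to x(v):=1-(1-\mu)e^{-v}.$$

From (11) and $E\le E_0$ we get $\int_{t_*}^{-T}\mathcal S\,dt=O(n\ln k)=o(nk)$. Hence, for $t$ uniform on $[t_*,-T]$ and $i$ uniform on $[K]$, the probability that $\sigma_i(t)$ lies in a given compact subset of $(0,\infty)$ tends to zero. Any bounded function of $\sigma_i(t)$ that tends to zero at both $0$ and $\infty$ therefore tends to zero in mean.

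Let $F(\sigma)=\int_0^\sigma\omega(u)\,du/u$ and $\mathcal F(t)=\sum_i\mathbb EF(\sigma_i(t))$. Apply the last remark to $F-\Omega\tau$ and to $\mathbb P(\bar g\sigma\le1)-(1-\tau)$. It shows that, in measure,
$$\mathcal F(kv)/n\to\Omega\,x(v),\qquad p(kv)\to1-x(v)/\mu.$$
By (L1), $0\le\mathcal F'\le\mathcal S$. Convergence of monotone functions implies vague convergence of their derivatives as measures. Therefore
$$\begin{aligned}\liminf\mathcal I&\ge\int_{-\lambda_\infty}^0\big(\Omega x'(v)-\mu\varphi(1-x(v)/\mu)\big)e^v\,dv\\&=(1-\mu)\int_0^\mu\frac{\Omega+1+\ln(1-x/\mu)}{1-x}\,dx .\end{aligned}$$
The equality follows by substituting $e^v=(1-\mu)/(1-x)$ and integrating by parts.

Insert this in (11), and note that $\kappa+\Omega=k+\ln k+\gamma+o_\delta(1)$. We obtain $\ln E\ge\ln E_0-o_\delta(1)-o(1)$. Let $\delta\to0$. ∎

## 5. Random coding with layered energies

In this section there are $K=\lfloor\rho n\rfloor$ users, with $\rho$ in a compact subset of $(0,1)$. "With high probability" (w.h.p.) refers to $n\to\infty$ at fixed $M$. The symbol $o(1)$ refers to $n\to\infty$ followed by $M\to\infty$. Constants do not depend on $n$ or $M$.

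A *profile* is a function $\mathsf E:[0,\rho]\to[k,e^{O(k)}]$ whose logarithm has total variation $O(k)$. Message $w$ has *position* $\rho w/M$. The codewords are
$$\mathbf x_i(w)=\sqrt{\mathsf E(\rho w/M)}\;\mathbf a_{i,w},\qquad\mathbf a_{i,w}\sim\mathcal{CN}(0,I/n)\text{ independently}.$$
W.h.p. every codeword has energy at most $(1+1/k)\sup\mathsf E$. So a decoding guarantee that holds w.h.p. yields a deterministic code with this energy.

Let $E_i=\mathsf E(\rho W_i/M)$ and $r_i=g_iE_i$. For a nonempty set $B$ of users put
$$x=\frac{K-|B|}n,\qquad v_B=1+\frac1n\sum_{i\in B}r_i.$$
Define also
$$\mathcal C(x)=\int_x^\rho\Big[k+1+\ln\Big(1-\frac\xi\rho\Big)+\ln\big((1-\xi)\mathsf E(\xi)\big)\Big]d\xi .$$
We will use the identity $\int_x^\rho(1+\ln(1-\xi/\rho))\,d\xi=(\rho-x)\ln(1-x/\rho)$.

Rank the users by the position of the message sent, breaking ties by index. W.h.p. the user of rank $an$ has position $a+O(1/M)$, uniformly in $a$. By the law of large numbers and Cauchy–Schwarz, w.h.p. every set $D$ of $\zeta n$ users satisfies
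$$\sum_Dg_i\ge n(\zeta^2/2-o_n(1)),\qquad\sum_D(g_i+|\ln g_i|)\le Cn\sqrt\zeta, \tag{12}$$
where $o_n(1)\to0$ as $n\to\infty$.

If $|B|\ge\zeta n$, then $B$ contains $\zeta n$ of the first $(x+\zeta)n$ users. So, for $\zeta\gg1/M$,
$$v_B\ge\frac{\zeta^2}3\inf_{\xi\le x+2\zeta}\mathsf E(\xi). \tag{13}$$

**Lemma 6.** There is a constant $C_0$ with the following property. For each $\eta>0$ and all large $M$, w.h.p. the set of users decoded wrongly by joint maximum likelihood is not a nonempty set $B$ satisfying either of these conditions:

1. $(1-x)\ln v_B\ge\mathcal C(x)+C_0$;
2. $(1-x)\ln v_B\ge\mathcal C(x)+\eta$, and $\mathsf E(\xi)\ge k^{1/4}v_B$ for all $\xi\le x+1/k$.

*Proof.* Let $\Xi$ have columns $\mathbf a_{i,W_i}$. Put $A=B^c$, and let $P_A$ project onto the span of $X_A$. Write $\Gamma_j$ for a sum of $j$ independent $\mathrm{Exp}(1)$ variables. W.h.p. the following hold.

* The singular values of $\Xi$ lie in $[1/C,C]$, since the extreme ones converge to $1\pm\sqrt\rho$ [12]. Also $\|Z\|^2\le2n$ and $Y^*(I+XX^*)^{-1}Y=n+o(n)$.
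* For all $D$, $\ln\det\Xi_D^*\Xi_D=n\int_0^{|D|/n}\ln(1-\xi)\,d\xi+o(n)$. Indeed, the determinant is a product of independent variables $\Gamma_{n-j}/n$. After division by its mean, each of its fixed positive or negative moments is bounded in $n$. Markov's inequality then permits a union bound over $2^K$ sets.
* Define $\nu_B$ by $\|P_A^\perp Y\|^2=n(1-x)v_B\nu_B$. Given $(W,h)$, it has the law of $\Gamma_j/j$ with $j=n(1-x)$. Since $\mathbb P(\Gamma_j\le aj)\le(ae^{1-a})^j$ for $a<1$, we have $\nu_B\ge1/C$ for all $B$.

**The likelihood ratio.** Let $p_v$ be the density of $\mathcal{CN}(0,Q_v)$, where $Q_v=vI+X_AX_A^*$. Condition on $W,h,Z$ and the transmitted codewords. Markov's inequality over the other codewords gives
$$\mathbb P(\text{error set}=B)\le M^{|B|}\,\mathbb E_{v'}\frac{p_{v'}(Y)}{p(Y|W)}, \tag{14}$$
where $v'=1+\frac1n\sum_Br_i'$ and the $r_i'$ are fresh independent copies of the $r_i$.

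Let $A^*$ consist of the first $|A|$ users in rank. Put $A'=A\cap A^*$, $D=B\cap A^*$ and $\zeta=|D|/n$. Then
$$\ln\det Q_v\ge n(1-x+\zeta)\ln v+\ln\det X_{A'}^*X_{A'},$$
$$\ln\det(I+XX^*)\le\ln\det X^*X+Cn/k.$$
Jensen's inequality and (12) give
$$\sum_D\ln E_i=\sum_D\ln r_i-\sum_D\ln g_i\le\zeta n\ln v_B+Cn\sqrt\zeta.$$
Finally, $Y^*Q_v^{-1}Y=\|P_A^\perp Y\|^2/v+q_v$, where
$$q_v=\min_b\big\{\|b\|^2+\|P_AY-X_Ab\|^2/v\big\}\ge0.$$
Combining these estimates at $v=uv_B$, we get
$$\begin{aligned}\frac1n\ln\frac{p(Y|W)}{p_v(Y)}\ge{}&(1-x)\ln v_B-\int_x^\rho\ln((1-\xi)\mathsf E(\xi))\,d\xi\\&+\Big[(1-x+\zeta)\ln u+\frac{(1-x)\nu_B}u+\frac{q_v}n-1-C\sqrt\zeta\Big]-o(1).\end{aligned} \tag{15}$$

**Condition 1.** The bracket in (15) is bounded below by a constant, uniformly in $u>0$. For large $C_0$, (14) is thus at most $e^{-n}$. Sum over the $2^K$ sets $B$.

**Condition 2.** Here $E_i\ge k^{1/4}v_B$ on $A^*$. Since $\sum_Dr_i\le nv_B$, (12) forces $\zeta\le2k^{-1/8}$. The sets $B$ with such a $\zeta$ are determined by $W$, and there are $e^{o(n)}$ of them. So w.h.p. $\nu_B\ge1-o(1)$ for all of them. It suffices to bound (14) by $e^{-n(\eta-o(1))}$.

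For a large constant $C_1$, the bracket exceeds $1$ when $u>C_1$. This is enough for that range, because $(\rho-x)\ln(1-x/\rho)\ge-1$.

Let $u\le C_1$. We show that $q_v\ge n(x-o(1))$, and may assume $q_v\le n$. The minimizer $b$ then satisfies $\|P_AY-X_Ab\|^2\le Cnv_B$. Also
$$\|P_AY-X_Ah_A\|^2\le\|X_Bh_B+Z\|^2\le Cnv_B.$$
Hence $\sum_AE_i|b_i-h_i|^2\le Cnv_B$, and so $\sum_{A'}|b_i-h_i|^2=o(n)$. It follows that
$$q_v\ge\|b\|^2\ge\sum_{A'}g_i-o(n)=n(x-o(1)).$$
Since $\ln u+1/u\ge1$ and $\zeta=o(1)$, the bracket is now at least $-o(1)$.

It remains to bound the probability of this range of $u$. Chernoff's bound with $a=k^{-1/8}/v_B$ gives
$$\mathbb P(v'\le C_1v_B)\le e^{anC_1v_B}\big(1-x/\rho+1/M+k^{-1/8}\big)^{|B|}\le e^{n(\rho-x)\ln(1-x/\rho)+o(n)}.$$
Substituting in (14) proves the required bound. ∎

## 6. Achievability in Theorem 1

Put $\epsilon'=\epsilon/k^2$, and silence all but $\lfloor(\rho+2\epsilon')n\rfloor$ users. It suffices that w.h.p. fewer than $\epsilon'n$ active users are decoded wrongly. Replacing $\rho$ by $\rho+2\epsilon'$ changes $\ln E_0$ by $o(1)$, so we rename the active density $\rho$.

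Choose $\Delta$ with $\ln(1/\epsilon')\ll\Delta\ll\sqrt k$. Fix $\eta>0$ and put $x_0=k^{-1/2}$. Define
$$\Lambda(x)=\int_x^\rho\frac{k+\ln k+1+\gamma+\ln(1-\xi/\rho)}{1-\xi}\,d\xi,\qquad\mathsf E_1(x)=\frac k{1-x}\,e^{\Lambda(x)+\gamma+\eta}.$$
Then $E_0=\sqrt{ek}\,e^{\Lambda(0)}$. We use the profile
$$\mathsf E(x)=\begin{cases}e^\eta E_0,&x\le x_0,\\ \max(\mathsf E_1(x),e^\Delta),&x>x_0.\end{cases}$$
Uniformly for $x\le x'$,
$$\Lambda(x)-\Lambda(x')=(k+O(\ln k))\ln\frac{1-x}{1-x'}+O(1/k). \tag{16}$$
In particular $\sup\mathsf E=e^\eta E_0$.

Differentiation shows that using $\mathsf E_1$ in the definition of $\mathcal C$ would give exactly $(1-x)\Lambda(x)+(\rho-x)\eta$. The floor $e^\Delta$ adds $O(\Delta^2/k)=o(1)$. On $[0,x_0]$ we have $\ln(\mathsf E(\xi)/\mathsf E_1(\xi))=k\xi+O(\ln k)$. Therefore
$$\mathcal C(x)=(1-x)\Lambda(x)+(\rho-x)\eta+\tfrac12(1-kx^2)^++o(1). \tag{17}$$

We claim that w.h.p., for all $B$ with $|B|\ge\epsilon'n$,
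$$\ln v_B\ge\Lambda(x)+\eta+\tfrac12(1-kx^2)^+-o(1). \tag{18}$$

*Case $x\le k^{-3/4}$.* The users with position at most $x_0$ have $\sum g_i=(1+o(1))nx_0$. By Cauchy–Schwarz, those outside $B$ contribute $O(n\sqrt{xx_0})=o(nx_0)$. So $v_B\ge(1-o(1))e^\eta E_0x_0$, which gives (18).

*Case $k^{-3/4}\le x\le x_0-k^{-3/4}$.* By (13) with $\zeta=k^{-3/4}/2$ and by (16),
$$\ln v_B\ge\Lambda(0)-O(\ln k)\ge\Lambda(x)+k^{1/4}/2.$$

*Case $\Lambda(x)<\Delta/2$.* By (13) with $\zeta=\epsilon'$, we have $\ln v_B\ge3\Delta/4$.

*Remaining case.* Put $\theta=\frac k{1-x}e^{\Lambda(x)+\eta}$ and $\psi(a)=\mathbb E\min(1,ag)$. We have $\sum_Br_i\ge\sum_i\min(r_i,\theta)-\theta nx$. So the law of large numbers gives, uniformly in $x$,
$$\frac{v_B}\theta\ge\int_0^\rho\psi(\mathsf E(\xi)/\theta)\,d\xi-x-o(1/k).$$
Substitute $\xi=x+(1-x)u/k$. The range of $u$ expands to $\mathbb R$. On $[x_0/2,\rho]$ we have $\mathsf E\ge\mathsf E_1$, and by (16), $\mathsf E_1(\xi)/\theta\to e^{\gamma-u}$.

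For $u<0$, (16) and the constancy of $\mathsf E$ on $[0,x_0]$ give $1-\psi(\mathsf E(\xi)/\theta)\le\theta/\mathsf E(\xi)\le Ce^{-|u|/C}$. Fatou's lemma, applied along any sequence of admissible $x$, now yields
$$\liminf\frac{v_B}{e^{\Lambda(x)+\eta}}\ge\int_{\mathbb R}\big(\psi(e^{\gamma-u})-1_{u<0}\big)du=1+\gamma+\mathbb E\ln g=1.$$
This proves (18).

By (17) and (18), $(1-x)\ln v_B\ge\mathcal C(x)+(1-\rho)\eta/2$ for large $M$. If condition 1 of Lemma 6 fails, then $v_B\le Ce^{\Lambda(x)}$. But $\mathsf E(\xi)\ge\sqrt k\,e^{\Lambda(x)}/C$ for $\xi\le x+1/k$, so condition 2 holds with margin $(1-\rho)\eta/2$.

Lemma 6 therefore excludes all error sets of size at least $\epsilon'n$. Hence $E^*\le(1+1/k)e^\eta E_0$ for large $M$. Since $\eta$ is arbitrary, Theorem 1 is proved. ∎

## 7. Proofs of Theorems 2 and 3

### Theorem 2

*Converse.* Lemma 1 and Jensen's inequality for the eigenvalues of $XX^*$ give
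$$\frac Kn\Big(1-\epsilon-\frac1M\Big)\le\frac{d(0)}n\le\frac{KE/n}{1+KE/n}.$$
So finite energy forces $\mu(1-\epsilon-1/M)<1$.

*Achievability.* Under this condition we can choose $\nu\in(0,1)$ with
$$(1-\nu)(1-1/M)<\epsilon,\qquad a:=\nu\mu(1-1/M)<1.$$
Silence a fraction $1-\nu$ of the users and guess their messages. Each other user sends $0$ for message $1$, and an independent $\mathcal{CN}(0,EI/n)$ codeword for each other message. W.h.p. there are $an+o(n)$ nonzero transmissions, and all codewords have energy at most $2E$.

Fix $0<\zeta<1-a$. The decoder outputs any message vector with at most $(a+\zeta)n$ nonzero codewords whose span is within squared distance $2n$ of $Y$. W.h.p. the true vector qualifies.

Consider a candidate that omits at least $\zeta n$ transmitted nonzero codewords. Given $(W,h)$, its squared distance has law $v\Gamma_j$, where $j\ge(1-a-\zeta)n$ and, by (12), $v\ge E\zeta^2/3$. For a large constant $E$, it qualifies with probability at most $(2M)^{-K}$. So w.h.p. no such candidate qualifies.

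The output then omits fewer than $\zeta n$ true nonzero codewords and contains at most $2\zeta n+o(n)$ false ones. Take $\zeta$ small. ∎

### Theorem 3

*Converse.* Lemma 1 gives
$$\frac1K\sum_i\mathbb P(1-\tau_i(0)\ge k\epsilon)\le\frac1k+\frac1M.$$
Since $\sigma_i(0)\le E$, this shows $\ln E\ge(\beta-o(1))k$.

By (L1), it also shows $d(t)\ge(1-o(1))K$ for $t\ge t_1:=\ln(k^2\epsilon)$. Then (2) gives
$$U(t_1)\ge nk\big(\mu-(1-\mu)\beta-o(1)\big).$$
If $\mu>(1-\mu)\beta$, Corollary 4 at this time, with $\theta=1$, supplies the additional term $k\ln\frac1{(1-\mu)(1+\beta)}-o(k)$.

*Achievability.* Let $a(x)=\beta+\ln^+\frac{1-x}{(1-\mu)(1+\beta)}$. Use Section 5 with $\rho=\mu$ and $\mathsf E(x)=M^{a(x)+\eta}$. We have
$$(1-x)a(x)\ge\int_x^\mu(1+a(\xi))\,d\xi.$$
This is immediate where $a=\beta$, and elsewhere the two sides have the same derivative.

For $|B|\ge n/k^2$, (13) gives $\ln v_B\ge\ln\mathsf E(x)-O(\ln k)$. So condition 1 of Lemma 6 holds, and w.h.p. maximum likelihood makes fewer than $n/k^2$ errors.

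Among the message vectors within Hamming distance $n/k^2$ of that output, choose the vector $w'$ whose codewords span the subspace closest to $Y$. Suppose its error set $B$ has size $j\in[\epsilon K/2,\,2n/k^2]$.

Let $P'$ project onto the span for $w'$. Let $\Pi$ project onto the orthogonal complement of $\operatorname{span}X_{B^c}$ inside the joint span for $W$ and $w'$. Since $w'$ is at least as close as $W$, the triangle inequality gives
$$\|(I-P')X_Bh_B\|^2\le4\|\Pi Z\|^2.$$
For a fixed $w'$ and given $(W,h)$, the two sides have laws $(\sum_Br_i)\Gamma_{n-K}/n$ and $4\Gamma_{2j}$.

There are at most $(eKM/j)^j\le e^{Ckj}$ candidates with $j$ errors, and $kj\le2n/k$. Chernoff and union bounds show that w.h.p., for all of them, $\Gamma_{n-K}\ge(n-K)/2$ and $\Gamma_{2j}\le C'kj$. Hence $\sum_Br_i=O(kj)$.

But (12) gives $\sum_Br_i\ge M^{\beta+\eta}j^2/(3n)$. This forces $j/n=O(kM^{-\beta-\eta})$, which contradicts $j\ge\epsilon K/2$ for large $M$. Thus $E^*\le2M^{a(0)+\eta}$, and $\eta$ is arbitrary. ∎
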